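\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\Up}{\Upsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\title{Lower bounds on the moduli of massive Coulomb-Dirac operators via the free relativistic energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the best constant $\mathcal C_\nu$ in the inequality $|D^{\nu,M}|\ge\mathcal C_\nu\sqrt{-\Delta+M^2}$ for the three-dimensional Coulomb-Dirac operator with coupling $\nu\in[0,1)$ and arbitrary mass $M\ge0$. We prove that $\mathcal C_\nu\ge(1-\nu)/(1+\nu/5)$, which is more than $91\%$ of the optimal value for every $\nu$. This exceeds the constant which Morozov and M\"uller obtained for $M=0$. For $M>0$ it also replaces their order $(1-\nu)^{3/2}$ by the correct order $1-\nu$. We determine $\mathcal C_\nu$ exactly for small $\nu$ and find its sharp asymptotics as $\nu\to1$. As an application, the electron-positron field is stable in the Hartree-Fock approximation for all atomic numbers up to $136$.
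\end{abstract}

\section{Introduction and main results}

For $\nu\in[0,1)$ and $M\ge0$ we denote by $D^{\nu,M}$ the self-adjoint realisation of
\[
 -\ii\boldsymbol\alpha\cdot\nabla+M\beta-\nu|\cdot|^{-1}
\]
in $\mathsf L^2(\mathbb R^3,\mathbb C^4)$ whose domain lies in $\mathsf H^{1/2}$, see Section 2 of \cite{MM}. Let $\mathcal C_\nu$ be the largest number such that
\begin{equation}\label{main}
 |D^{\nu,M}|\ge\mathcal C_\nu\sqrt{-\Delta+M^2}\qquad\text{for all }M\ge0
\end{equation}
in the sense of forms. We put
\[
 \Up:=\sqrt{1-\nu^2},\qquad a:=\frac\pi4+\frac1\pi=1.1037\ldots,\qquad b:=\frac\pi4-\frac1\pi=0.4670\ldots
\]
and
\begin{gather*}
 \theta_*:=\ln\frac{|\Gamma((\Up+\ii\nu)/2)|^2}{2|\Gamma((\Up+1+\ii\nu)/2)|^2},\qquad g_*:=a\cosh\theta_*-b\Up\sinh\theta_*,\\
 C_\nu^*:=g_*-\sqrt{g_*^2-\Up^2}.
\end{gather*}

\subsection{Lower bounds for arbitrary mass}

\begin{thm}\label{t1}
For all $\nu\in[0,1)$ and $M\ge0$,
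\begin{equation}\label{explicit}
 |D^{\nu,M}|\ge\frac{1-\nu}{1+\nu/5}\,\sqrt{-\Delta+M^2}.
\end{equation}
On the other hand,
\[
 \mathcal C_\nu\le C_\nu^*\le\frac{1-\nu}{1+(a-1)\nu}.
\]
\end{thm}

\begin{thm}\label{t2}
\emph{(a)} There is $\nu_0>0$ such that $\mathcal C_\nu=C_\nu^*$ for all $\nu\in[0,\nu_0]$.\\
\emph{(b)} As $\nu\to1$ we have $\mathcal C_\nu/C_\nu^*\to1$ and
\[
 \frac{\mathcal C_\nu}{1-\nu}\to\frac{4\pi\tanh\pi}{\pi^2+4}=0.9026\ldots
\]
\end{thm}

Bounds of this type were proved in \cite{BBHS} for $\nu<1/2$ and in \cite{BRS} for $\nu<\sqrt3/2$. Morozov and M\"uller \cite[Theorem 1.1]{MM} reached all $\nu<1$. They showed that $|D^{\nu,0}|\ge C_\nu\sqrt{-\Delta}$ with
\begin{equation}\label{CMM}
 C_\nu=\Big(1-\frac{\pi\Up}2\cot\frac{\pi\Up}2\Big)\frac{\sqrt{9+4\nu^2}-4\nu}{3\big(1-2\Up\cot(\pi\Up/2)\big)}.
\end{equation}
From this they deduced \eqref{main} with the constant $C'_\nu:=\max\{\Up C_\nu/(1+C_\nu),1-2\nu\}$, which is of order $(1-\nu)^{3/2}$ near $\nu=1$. The best constant $\mathcal C_\nu$ enters the estimates for Dirac-Fock theory in \cite[Theorem 4]{FLT}. The constant in \eqref{explicit} exceeds $C_\nu$ for every $\nu\in(0,1)$, see Remark \ref{r:comparison}. Rounded values are as follows.
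\begin{center}
\begin{tabular}{l|ccccc}
$\nu$&0.25&0.5&0.75&0.9&0.99\\\hline
$C_\nu$ of \cite{MM}, $M=0$&0.696&0.436&0.207&0.0805&0.00793\\
$C'_\nu$ of \cite{MM}, all $M$&0.500&0.263&0.113&0.0325&0.00111\\
\eqref{explicit}, all $M$&0.714&0.455&0.217&0.0847&0.00835\\
$(1-\nu)/(1+(a-1)\nu)$&0.731&0.475&0.232&0.0915&0.00907
\end{tabular}
\end{center}

The upper bound $C_\nu^*$ comes from trial functions concentrated so close to the nucleus that they do not feel the mass. Theorem \ref{t2} thus says that the mass costs nothing for small $\nu$, and asymptotically nothing near $\nu=1$. We expect that $\mathcal C_\nu=C_\nu^*$ for all $\nu\in[0,1)$, but we do not prove this, and we do not compute $\nu_0$. In the remaining range Theorem \ref{t1} gives $0.919\,C_\nu^*\le\mathcal C_\nu\le C_\nu^*$.

\subsection{Stability of the electron-positron field}

Consider the electron-positron field in the Furry picture with fine-structure constant $\alpha$. By \cite[Section 2]{BRS}, see also \cite[Section 1.2]{MM}, an inequality $|D^{\nu,M}|\ge C\sqrt{-\Delta}$ implies that its energy is non-negative in all generalised Hartree-Fock states whenever $\alpha\le4C/\pi$. Hence Theorem \ref{t1} yields the following.

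\begin{cor}
For $\nu\in[0,1)$, $M\ge0$ and $0\le\alpha\le\dfrac{4(1-\nu)}{\pi(1+\nu/5)}$ the energy of every generalised Hartree-Fock state is non-negative.
\end{cor}

For $\alpha\approx1/137$ this covers $Z=\nu/\alpha\le136$. The previous range was $Z\le132$ \cite{MM}.

\medskip
For $M=0$ one can exploit homogeneity through the Mellin transform \cite{MM,DR}. The mass destroys this symmetry, and we work instead with the spectral representation of $L=-(r\,\dd/\dd r)^2+M^2r^2$. It diagonalises the form of the free energy exactly, and that of $|D^{\nu,M}|$ up to an error which we control. We use two known ideas. One is the reduction of the Coulomb-Dirac equation to scalar second order equations with non-integer angular momentum \cite{MG,Bie}. The other is the representation of a square root through an extension to a half-space, see e.g.\ \cite{CS}. The number $1/a$ is known as the critical coupling of the Brown-Ravenhall operator \cite{EPS}.

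Section \ref{s2} contains algebraic identities for the radial operators, and Section \ref{s3} treats the scalar equations. The channels are estimated in Section \ref{s4}, and Section \ref{s5} concludes the proofs. Elementary numerical inequalities are collected in the appendices.

\section{Radial operators and a change of the spinor basis}\label{s2}

Until Section \ref{s5} we assume $\nu\in(0,1)$ and that the mass is non-zero.

\paragraph{Angular decomposition.}
Both sides of \eqref{main} are reduced by the channels with spin-orbit number $\varkappa\in\mathbb Z\setminus\{0\}$, see \cite{Thaller}. We call those with $|\varkappa|=1$ \emph{critical}. Up to a constant change of basis, $D^{\nu,M}$ acts there as
\[
 d^\nu:=M\sigma_3+\ii\sigma_2\frac{\dd}{\dd r}+\frac{\sigma_1-\nu}r\qquad\text{in }\mathsf L^2(\mathbb R_+,\mathbb C^2),
\]
where $M$ now has either sign. The free energy becomes $E:=|d^0|$. It is diagonal, and its components have angular momenta $0$ and $1$. We recall from \cite[Section 7.4]{Thaller} that
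\begin{equation}\label{gap}
 \operatorname{spec}d^\nu\subset(-\infty,-|M|]\cup[\Up|M|,\infty).
\end{equation}
The operators are real, so we consider real functions only. We write $(\cdot,\cdot)$ for the scalar product in $\mathsf L^2(\mathbb R_+,\dd r)$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\mathfrak h:=\mathsf L^2(\mathbb R_+,\dd r/r)$. By Kato's inequality the components of $f\in\mathfrak D(d^\nu)$ lie in $\mathfrak h$.

\paragraph{Change of basis.}
Let $P:=(1-\nu\sigma_1)^{1/2}$, $\mu_1:=\Up$ and $\mu_2:=\Up+1$. As $P\sigma_jP=\Up\sigma_j$ for $j=2,3$, we have
\begin{equation}\label{factor}
 d^\nu=\Up^{-1}P\,\mathsf d\,P,\qquad\mathsf d:=M\sigma_3+\ii\sigma_2\frac{\dd}{\dd r}+\frac{\Up\sigma_1}r.
\end{equation}
Let $f\in\mathfrak D(d^\nu)$ and $F=(F_1,F_2):=Pf$. By \eqref{factor}, $F_1'-\Up F_1/r$ and $F_2'+\Up F_2/r$ are linear combinations of the components of $f$ and $d^\nu f$. We integrate these equations. The solution $r^{-\Up}$ of the second one is excluded by $F_2\in\mathfrak h$. This gives
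\begin{equation}\label{pointwise}
 |F(r)|\le\mathrm{const}\cdot\min\{1,r^{\sigma}\}\quad\text{for a fixed }\sigma\in(0,\min\{\Up,1/2\}),
\end{equation}
with a constant proportional to the graph norm of $f$. The argument applies to every $f$ in the maximal domain with components in $\mathfrak h$. The differential expression is therefore symmetric on such $f$, and so they form $\mathfrak D(d^\nu)$.

We call $f$ \emph{admissible of sign $\pm$} if its spectral support for $d^\nu$ is a compact subset of $\pm(0,\infty)$. Sums $f^++f^-$ of such functions are a form core for $|d^\nu|$. For admissible $f$, \eqref{pointwise} applies also to $d^\nu f$. Hence $F_2=O(r)$, and $F_j'-\mu_jF_j/r$ is bounded for $j=1,2$. We set
\[
 F^\pm:=Pf^\pm,\qquad G^\pm:=\pm P(rd^\nu+\nu)f^\pm=\pm P\,r\,d^0f^\pm.
\]

\begin{lem}\label{l:identities}
For admissible $f^\pm$ the following identities hold:
\begin{align}
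 &\langle F^\pm,G^\pm\rangle=(f^\pm,|d^\nu|f^\pm),\qquad\langle F^\pm,\sigma_3G^\pm\rangle=\pm\Up M(f^\pm,f^\pm),\label{I1}\\
 &\langle F^\pm,(\sigma_1+\nu)G^\pm\rangle=\pm\langle F^\pm,(1+\nu\sigma_1)F^\pm\rangle,\label{I2}\\
 &\langle F^-,(1+\nu\sigma_1)G^+\rangle+\langle G^-,(1+\nu\sigma_1)F^+\rangle=0,\label{I3}\\
 &\langle F_j^-,G_j^+\rangle=\langle G_j^-,F_j^+\rangle\qquad(j=1,2).\label{I4}
\end{align}
\end{lem}

\begin{proof}
Put $\hat f:=rd^0f$. Integration by parts, with no boundary terms by \eqref{pointwise}, gives for $f,\varphi\in\mathfrak D(d^\nu)$
\begin{gather*}
 \langle f,\hat\varphi\rangle=\langle\hat f,\varphi\rangle=(f,d^\nu\varphi)+\nu\langle f,\varphi\rangle,\\
 \langle f,\sigma_1\hat\varphi\rangle+\langle\hat f,\sigma_1\varphi\rangle=2\langle f,\varphi\rangle,\qquad
 \langle f,\sigma_3\hat\varphi\rangle+\langle\hat f,\sigma_3\varphi\rangle=2M(f,\varphi).
\end{gather*}
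Together with $P^2=1-\nu\sigma_1$, $\Up^2P^{-2}=1+\nu\sigma_1$ and $P\sigma_3P=\Up\sigma_3$ this proves \eqref{I1}--\eqref{I3}. Since $(f^-,d^\nu f^+)=(f^-,f^+)=0$, it also proves the sum and the difference of the two identities \eqref{I4}.
\end{proof}

\section{Scalar equations in polar coordinates}\label{s3}

In $\mathfrak h$ we introduce
\[
 \partial:=r\frac{\dd}{\dd r},\qquad m:=Mr,\qquad L:=-\partial^2+m^2,\qquad\omega:=\sqrt{1+L}.
\]
The operator $\partial$ is skew-adjoint. The letter $L$ also stands for the spectral parameter. Using $-\partial^2\le L$ and operator monotonicity twice, we get
\begin{equation}\label{drift bound}
 \partial^*(2+L)^{-1}\partial\le\frac{-\partial^2}{2-\partial^2}\le\frac L{2+L}.
\end{equation}

For $j=1,2$ and $\mathfrak h$-valued functions $V$ of $\vartheta\in[0,\pi/2)$ consider the form
\[
 \mathfrak e_j[V]:=\int_0^{\pi/2}\Big(\|V'+\mu_j\tan\vartheta\,V\|^2+\big\|(\mu_j^2+\nu^2+L)^{1/2}V\big\|^2\Big)\dd\vartheta
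\]
on its maximal domain. Let $h_j=h_j(L,\vartheta)$ be the solution of
\begin{equation}\label{ode}
 h''=\big(L+\nu^2+\mu_j(\mu_j-1)\sec^2\vartheta\big)h,\qquad h(0)=1,
\end{equation}
which is a multiple of
\[
 \cos^{\mu_j}\!\vartheta\;{}_2F_1\Big(\frac{\mu_j+\ii\tau}2,\frac{\mu_j-\ii\tau}2;\mu_j+\frac12;\cos^2\vartheta\Big),\qquad\tau:=\sqrt{L+\nu^2}.
\]
It is positive and decreases with $L$. The connection formula for ${}_2F_1$ gives
\[
 n_j(L):=-h_j'(0)=\frac{2|\Gamma((\mu_j+1+\ii\tau)/2)|^2}{|\Gamma((\mu_j+\ii\tau)/2)|^2},
\]
and integration by parts shows that
\begin{equation}\label{orth}
 \mathfrak e_j[h_jy,W]=\langle n_jy,W(0)\rangle\qquad\text{for all }y\in\mathfrak D(\omega^{1/2}),\ W\in\mathfrak D(\mathfrak e_j).
\end{equation}
Thus $h_jy$ minimises $\mathfrak e_j$ among the functions with boundary value $y$, and $n_j$ increases with $L$. Since $n_1n_2=1+L$, we can define $\theta=\theta(L)$ by
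\[
 \mathbf n:=\diag(n_1,n_2)=\omega\,\ee^{-\theta\sigma_3}.
\]
Then $\theta(0)=\theta_*$. We write $\theta_0(L)$ for $\theta(L)$ at $\nu=0$, so that $\theta_0(0)=\ln(\pi/2)$, and abbreviate
\[
 c:=\cosh\theta,\quad s:=\sinh\theta,\quad c_0:=\cosh\theta_0,\quad s_0:=\sinh\theta_0.
\]
In particular $c_0(0)=a$ and $s_0(0)=b$.

\begin{lem}\label{l:free}
We have $(f,Ef)=\langle f,\omega\,\ee^{-\theta_0\sigma_3}f\rangle$ on the form domain of $E$.
\end{lem}

\begin{proof}
The contribution of $f_j$ to $(f,Ef)$ is the minimum of
\[
 \int_0^\infty\!\!\int_0^\infty\Big(U_t^2+U_r^2+\Big(\frac{j(j-1)}{r^2}+M^2\Big)U^2\Big)\dd r\,\dd t
\]
over all $U$ with $U(\cdot,0)=f_j$ and $U(0,\cdot)=0$. In the coordinates $r=\rho\cos\vartheta$, $t=\rho\sin\vartheta$ this integral is $\mathfrak e_j[U]$ for $\nu=0$, with $L$ acting in $\rho$.
\end{proof}

The next lemma is the counterpart of this formula for $\nu>0$. Let
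\[
 \varrho(L):=\frac{0.285\,L}{(1+L/2)^2},\qquad\widetilde\varrho(L):=\frac{0.114\,L}{1+L/2}.
\]

\begin{lem}\label{l:key}
Let $f$ be admissible and $z:=G-\mathbf nF$. Then $z_j\in\mathfrak h$, the numbers $\delta_j:=\langle F_j,z_j\rangle$ are non-negative, and
\begin{equation}\label{z bound}
 \|z_j\|\le\nu\|\varrho^{1/2}F_j\|+\nu\sqrt{0.42\,\delta_j}\qquad(j=1,2).
\end{equation}
For $j=2$ and small $\nu$ this also holds with $\widetilde\varrho$ in place of $\varrho$. Moreover,
\begin{equation}\label{z2 bound}
 |\langle y,z_2\rangle|\le2\|\omega^{-1}L^{1/2}y\|\,\langle F_2,G_2\rangle^{1/2}\qquad\text{for all }y\in\mathfrak h.
\end{equation}
\end{lem}

\begin{proof}
\emph{1. The scalar equation.} By \eqref{factor} and $\sigma_1\mathsf d+\mathsf d\sigma_1=2\Up/r$, the differential expression $\mathcal D:=Pd^\nu P^{-1}$ satisfies
\[
 (\mathcal D+2\nu/r)\mathcal D=\mathsf d^2=\diag\Big(-\frac{\dd^2}{\dd r^2}+\frac{\mu_j(\mu_j-1)}{r^2}+M^2\Big)_{j=1,2}.
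\]
Fix $j$, let $U(r,t)$ be the $j$-th component of $P\ee^{-t|d^\nu|}f$, and put $V:=\ee^{\mp\nu\vartheta}U$, where $\pm$ is the sign of $f$. In the polar coordinates used above we obtain
\begin{equation}\label{pde}
\begin{gathered}
 -V''+\big(L+\nu^2+\mu_j(\mu_j-1)\sec^2\vartheta\big)V\pm2\nu\tan\vartheta\,\partial V=0,\\
 V(0)=F_j,\qquad-V'(0)=G_j.
\end{gathered}
\end{equation}
The bounds of Section \ref{s2} show that for some $\lambda>0$
\[
 V=O(r^\sigma\ee^{-\lambda t}),\qquad V'+\mu_j\tan\vartheta\,V=O\big((1+\rho)\ee^{-\lambda t}\big).
\]
Also $U\in\mathsf H^1(\{r>1\})$. Hence $V$ has finite energy in every sector $\vartheta\le\vartheta_1<\pi/2$, and $\langle V,V'+\mu_j\tan\vartheta\,V\rangle\to0$ as $\vartheta\to\pi/2$. Pair \eqref{pde} with $V$. Since $\langle V,\partial V\rangle=0$ for each $\vartheta$, we get $\mathfrak e_j[V]=\langle F_j,G_j\rangle$. By \eqref{orth}, the function $V_1:=V-h_jF_j$ satisfies
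\[
 V_1(0)=0,\qquad\mathfrak e_j[V_1]=\delta_j\ge0.
\]
Cutting off near $\pi/2$, we also obtain
\begin{equation}\label{weak}
 \langle W(0),G_j\rangle=\mathfrak e_j[W,V]\pm2\nu\int_0^{\pi/2}\tan\vartheta\,\langle W,\partial V\rangle\,\dd\vartheta
\end{equation}
for all $W\in\mathfrak D(\mathfrak e_j)$ with $\tan\vartheta\,\|W\|$ square integrable.

\emph{2. The test function.} Let $p:=1-\Up$ and $\chi:=\cos^{2p}\vartheta$. In Appendix \ref{aA} we show that
\[
 H(L,\vartheta):=\frac{\sinh\big(\sqrt L(\pi/2-\vartheta)\big)}{\sinh(\sqrt L\,\pi/2)}
\]
satisfies $h_1\le H\cos^{-p}\vartheta$, $h_2\le H$ and
\begin{equation}\label{H bounds}
 2\int_0^{\pi/2}\!\!\tan\vartheta\,H^2\dd\vartheta\le\frac{0.5338}{1+L/2},\quad
 \int_0^{\pi/2}\!\!\tan^2\vartheta\cos^{2q}\!\vartheta\,H^2\dd\vartheta\le\frac{0.36^{1-q}\,0.103^q}{1+L/2}
\end{equation}
for $q\in[0,1]$. For $y\in\mathfrak D(L)$ we insert $W=\chi h_jy$ in \eqref{weak}. By \eqref{orth},
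\begin{equation}\label{split}
 \langle y,z_j\rangle=\pm2\nu\int_0^{\pi/2}\chi\tan\vartheta\,\langle h_jy,\partial h_jF_j\rangle\,\dd\vartheta+\ell_1(V_1)+\ell_2(V_1),
\end{equation}
where
\[
 \ell_1(W):=\mathfrak e_j[(\chi-1)h_jy,W],\qquad\ell_2(W):=\mp2\nu\int_0^{\pi/2}\chi\tan\vartheta\,\langle\partial h_jy,W\rangle\,\dd\vartheta.
\]
By \eqref{drift bound}, the modulus of the first term in \eqref{split} is at most
\begin{equation}\label{main term}
 2\nu\int_0^{\pi/2}\chi\tan\vartheta\,\big\|(1+L/2)^{1/2}h_jy\big\|\,\big\|L^{1/2}(1+L/2)^{-1/2}h_jF_j\big\|\,\dd\vartheta.
\end{equation}
By the Schwarz inequality, \eqref{H bounds} and $0.5338^2<0.285$, this is at most $\nu\|y\|\|\varrho^{1/2}F_j\|$.

\emph{3. The remainder.} We regard $\ell_1$ and $\ell_2$ as functionals on the Hilbert space $\{W:W(0)=0\}$ with the norm $\mathfrak e_j^{1/2}$. They are orthogonal, because $\ell_2((\chi-1)h_jy)=0$ by the skew-symmetry of $\partial$. The ground state representation gives $\|\ell_1\|^2=\int\|\chi'h_jy\|^2\dd\vartheta$.

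On this space $\mathfrak e_j[W]\ge\int\|(2+L)^{1/2}W\|^2\dd\vartheta$. Indeed, at $L=0$ the lowest eigenfunction is $\sin\vartheta\cos^{\mu_j}\vartheta$, with the eigenvalue $(\mu_j+1)^2+\nu^2\ge2$. So \eqref{drift bound} bounds $\|\ell_2\|$. Using \eqref{H bounds} with $q=p$ and writing $x=1/(1+L/2)$, we find
\begin{align*}
 \|\ell_1+\ell_2\|^2&\le0.36^{1-p}\,0.103^p\,\|y\|^2\sup_{0<x\le1}4x\big(p^2+\nu^2(1-x)\big)\\
 &\le\frac{4\cdot0.36^{1-p}\,0.103^p}{(2-p)^2}\,\nu^2\|y\|^2.
\end{align*}
Here we used $\nu^2=p(2-p)$. The last fraction is log-convex in $p$ and takes the values $0.36$ and $0.412$ at $p=0$ and $p=1$. This proves \eqref{z bound}.

\emph{4. The second component.} In the last factor of \eqref{main term} we may instead use $h_2(L,\cdot)\le h_2(0,\cdot)$. By Appendix \ref{aA}, $2\int\tan\vartheta\,h_2(0,\vartheta)^2\dd\vartheta\le0.21$ for small $\nu$. Since $0.5338\cdot0.21<0.114$, this gives the bound with $\widetilde\varrho$.

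Finally, \eqref{weak} with $W=h_2y$ gives $\langle y,z_2\rangle=\mp2\nu\int\tan\vartheta\,\langle\partial h_2y,V\rangle\,\dd\vartheta$. Now \eqref{z2 bound} follows from \eqref{drift bound}, \eqref{H bounds} with $q=0$, and $\mu_2^2+\nu^2\ge2$.
\end{proof}

\section{Channel-wise estimates}\label{s4}

\paragraph{Critical channels.}
We use two further sets of coordinates for $F$, defined by
\[
 F=\frac1{\sqrt2}\binom{u+w}{u-w},\qquad\mathbf n^{1/2}F=\frac1{\sqrt2}\binom{\xi+\eta}{\xi-\eta}.
\]
For a function $\varphi$ of $L$ we write $\varphi\,\xi\eta$ for $\langle\xi,\varphi(L)\eta\rangle$, and similarly for other products. An inequality between such expressions can be checked for each fixed $L$ with real numbers in place of the vectors. In this notation
\begin{equation}\label{coordinates}
\begin{gathered}
 \omega u^2=\tfrac{c+1}2\xi^2+s\,\xi\eta+\tfrac{c-1}2\eta^2,\qquad\omega w^2=\tfrac{c-1}2\xi^2+s\,\xi\eta+\tfrac{c+1}2\eta^2,\\
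 \langle F,\mathbf nF\rangle=\xi^2+\eta^2,\qquad\langle F,\omega\sigma_3F\rangle=s(\xi^2+\eta^2)+2c\,\xi\eta,
\end{gathered}
\end{equation}
and $\sigma_1$ acts as $\diag(1,-1)$ on $(u,w)$. Lemma \ref{l:free} turns into
\begin{equation}\label{E form}
 \Up^2(f,Ef)=(g+\nu c_0)\xi^2+2e\,\xi\eta+(g-\nu c_0)\eta^2,
\end{equation}
where $g:=c_0c-\Up s_0s$ and $e:=c_0s-\Up s_0c$. Note that $g(0)=g_*$ and $g^2-e^2=\Up^2+\nu^2c_0^2$. So the largest eigenvalue of \eqref{E form} at $L=0$ is
\begin{equation}\label{Lambda*}
 \Lambda_*:=g_*+\sqrt{\nu^2a^2+e(0)^2}=\Up^2/C_\nu^*.
\end{equation}

Let $f=f^++f^-$ with admissible $f^\pm$, and put $\delta^\pm:=\delta_1^\pm+\delta_2^\pm$. Let $\Lambda,t,k_+,k_-$ be real parameters. We combine \eqref{I1} and \eqref{E form}, and add $k_\pm$ times \eqref{I2} and $t$ times \eqref{I3}. With $G=\mathbf nF+z$ this yields
\begin{equation}\label{master}
 \Lambda(f,|d^\nu|f)-\Up^2(f,Ef)=\Lambda(\delta^++\delta^-)+\mathcal Q+\mathcal Z.
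\end{equation}
Here
\begin{align*}
 \mathcal Q&:=\sum_\pm\big(A_1\xi_\pm^2-2e\,\xi_\pm\eta_\pm+A_2\eta_\pm^2+k_\pm\mathcal K_\pm\big)\\
 &\qquad-2\big(x_1\xi_+\xi_-+x_2\eta_+\eta_-+e\,\xi_+\eta_-+e\,\eta_+\xi_-\big),\\
 \mathcal K_\pm&:=(c+\nu)\xi_\pm^2-(c-\nu)\eta_\pm^2\mp\big((1+\nu)u_\pm^2+(1-\nu)w_\pm^2\big),\\
 \mathcal Z&:=t\langle(1+\nu\sigma_1)F^-,z^+\rangle+t\langle z^-,(1+\nu\sigma_1)F^+\rangle+\sum_\pm k_\pm\langle(\sigma_1+\nu)F^\pm,z^\pm\rangle,
\end{align*}
with $A_{1,2}:=\Lambda-g\mp\nu c_0$ and $x_{1,2}:=g\pm\nu c_0-t(1\pm\nu c)$.

The following bounds are proved in Appendix \ref{aB}. We set $R:=L\,\omega^{-1}(1+L/2)^{-2}$, so that $\varrho=0.285\,R\,\omega$.

\begin{lem}\label{l:coefficients}
For all $L\ge0$ and $\nu\in(0,1)$:
\begin{enumerate}
\item[(i)] $R\le\min\{0.32,L/\omega^3\}$ and $a-c_0\ge\max\{0.137L/\omega^3,\,0.044L/\omega^2\}$.
\item[(ii)] $\theta_0,\theta\in[0,\ln(\pi/2)]$ and $0\le\theta-\Up\theta_0\le0.128\nu^2$. Moreover,
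\[
 s\le\min\{0.468,\,0.293/\nu\},\qquad c-1\le\min\{0.104,\,0.223s,\,s^2/2\}.
\]
\item[(iii)] $0\le e\le0.146\nu^2$ and $1\le g\le1+\nu^2(c_0-1)+0.011\nu^2$.
\item[(iv)] If $t=1$, then $|x_1|\le0.23\nu^2$ and $0\le x_2\le0.06\nu$.
\end{enumerate}
\end{lem}

\begin{lem}\label{l:all}
For all $\nu\in(0,1)$ we have $\Up^2E\le(1+\nu)(1+\nu/5)|d^\nu|$.
\end{lem}

\begin{proof}
In \eqref{master} choose
\[
 \Lambda=(1+\nu)(1+\nu/5),\qquad t=1,\qquad k_+=0,\qquad k_-=k:=\nu(1+\nu).
\]
By \eqref{I4}, $\langle z^-,F^+\rangle=\langle F^-,z^+\rangle$. Therefore
\[
 \mathcal Z=2\langle Y^+,z^+\rangle+2\langle Y^-,z^-\rangle-k(1-\nu)\delta^-,
\]
where $Y^+$ and $Y^-$ have the $(u,w)$-coordinates $((1+\nu)u_-,w_-)$ and $(ku_-,-\nu w_+)$. Put $\Lambda':=\Lambda-k(1-\nu)$. Since $\Lambda\ge2.4\nu$ and $\Lambda'\ge2.4\nu^2$, \eqref{z bound} gives
\begin{align*}
 2\|Y^+\|\|z^+\|&\le\Lambda\delta^++(0.175+0.825)\nu\|Y^+\|^2+\frac{\nu}{0.825}\|\varrho^{1/2}F^+\|^2,\\
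 2\|Y^-\|\|z^-\|&\le\Lambda'\delta^-+(0.175+0.325)\|Y^-\|^2+\frac{\nu^2}{0.325}\|\varrho^{1/2}F^-\|^2.
\end{align*}
Hence \eqref{master} is bounded below by
\begin{equation}\label{4x4}
 \mathcal Q-\nu\|Y^+\|^2-\tfrac12\|Y^-\|^2-0.346\,\nu R\omega(u_+^2+w_+^2)-0.877\,\nu^2R\omega(u_-^2+w_-^2).
\end{equation}
For fixed $L$ this is a quadratic form in four real variables. We show in Appendix \ref{aC} that it is non-negative.
\end{proof}

\begin{lem}\label{l:small}
For all sufficiently small $\nu$ we have $\Up^2E\le\Lambda_*|d^\nu|$.
\end{lem}

\begin{proof}
\emph{1. The parameters.} Take $\Lambda=\Lambda_*$ and $k_-=2\nu$. Define $\epsilon$, $t$ and $k_+$ by requiring that, at $L=0$,
\[
 A_2\epsilon=e,\qquad x_1=\epsilon(2\nu s-e),\qquad k_+s=-e-\epsilon x_2.
\]
At $L=0$ we have $A_1A_2=e^2$ and
\[
 \mathcal K_+=-2s\,\xi_+\eta_+-2(c-\nu)\eta_+^2,\qquad\mathcal K_-=2(c+\nu)\xi_-^2+2s\,\xi_-\eta_-.
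\]
Hence the matrix of $\mathcal Q$ at $L=0$ annihilates the vector $(\xi_+,\eta_+,\xi_-,\eta_-)=(1,0,0,\epsilon)$. By Lemma \ref{l:coefficients} and \eqref{Lambda*},
\[
 \Lambda_*=1+a\nu+O(\nu^2),\quad\epsilon=O(\nu),\quad t=1+O(\nu^2),\quad k_+=O(\nu^2).
\]
Put $\widetilde F:=F^--\epsilon\sigma_3F^+$, and note that $\sigma_3$ interchanges $\xi$ and $\eta$. We measure errors by
\[
 \mathcal N^2:=L\omega^{-2}\xi_+^2+\eta_+^2+\|\omega^{1/2}\widetilde F\|^2.
\]

\emph{2. The form $\mathcal Q$.} In the variables $\xi_+,\eta_+,\omega^{1/2}\widetilde F$ we have $\mathcal Q=\nu\mathcal Q_1+\mathcal Q_2$, where
\[
 \mathcal Q_1:=(a-c_0)\xi_+^2+(a+c_0)\eta_+^2+\langle\widetilde F,S\widetilde F\rangle,\quad
 S:=\begin{pmatrix}a\omega\ee^{-\theta_0}+2&\omega c_0\\ \omega c_0&a\omega\ee^{\theta_0}+2\end{pmatrix}.
\]
The matrix of $\mathcal Q_2$ is $O(\nu^2)$ uniformly in $L$. Since $\theta$ is smooth in $(\nu^2,L)$, the $L$-derivative of this matrix is also $O(\nu^2)$ on $[0,1]$. Its $\xi_+$-row vanishes at $L=0$, because this is so for $\mathcal Q$ and $\mathcal Q_1$. Thus this row is $O(\nu^2L/\omega^2)$, and $\mathcal Q_2=O(\nu^2\mathcal N^2)$.

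\emph{3. The form $\mathcal Z$.} Let $\Pi:=\ee^{-\theta_*\sigma_3}$. As $\theta-\theta_*=O(L/\omega^2)$, we have $\|(\sigma_1-\Pi)F^+\|=O(\mathcal N)$, and consequently $\|(\sigma_1+\Pi)F^-\|=O(\mathcal N)$. By \eqref{z bound}, $\|z^\pm\|=O(\nu(\mathcal N+\sqrt{\delta^\pm}))$.

In $\mathcal Z$ we replace $\sigma_1F^\pm$ by $\pm\Pi F^\pm$. We then use \eqref{I4} and $0\le\delta_j^\pm\le\delta^\pm$, noting that $\Pi$ and $\sigma_3$ are diagonal. The result is
\[
 \mathcal Z=2\langle\widetilde F,z^+\rangle+O\big(\nu^2\mathcal N^2+\nu\delta^++\nu\delta^-\big).
\]
By Lemma \ref{l:key},
\[
 2|\langle\widetilde F,z^+\rangle|\le\nu\big(2.1\|\widetilde F_1\|^2+1.7\|\widetilde F_2\|^2+K(1.04\,\xi_+^2+26\,\eta_+^2)\big)+\tfrac12\delta^++O(\nu^2\mathcal N^2),
\]
where, with $q:=(1+L)/(1+L/2)\in[1,2)$,
\[
 K:=\frac1{2\omega}\Big(\frac{\varrho\,\ee^\theta}{2.1}+\frac{\widetilde\varrho\,\ee^{-\theta}}{1.7}\Big)
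 =\frac L{\omega^3}\Big(\frac{0.285}{4.2}\,q(2-q)\ee^\theta+\frac{0.114}{3.4}\,q\,\ee^{-\theta}\Big).
\]
The last bracket is convex in $\theta$ and less than $0.13$ for $\ee^\theta\in\{1,\pi/2\}$. Thus $K\le0.13L/\omega^3\le0.051$.

\emph{4. Conclusion.} By Lemma \ref{l:coefficients}(i), $a-c_0-1.04K\ge0.01(a-c_0)\ge\mathrm{const}\cdot L/\omega^2$. Also $a+c_0-26K\ge0.7$. The matrix $S-\diag(2.1,1.7)$ has positive diagonal entries and the determinant
\[
 \omega^2(a^2-c_0^2)+a\omega(0.3\,\ee^{-\theta_0}-0.1\,\ee^{\theta_0})-0.03\ge\omega^2(a^2-c_0^2)+0.007.
\]
Hence it is bounded below by a positive multiple of $\omega$. Altogether, \eqref{master} is at least
\[
 \big(\mathrm{const}\cdot\nu-O(\nu^2)\big)\mathcal N^2+\big(\tfrac12-O(\nu)\big)(\delta^++\delta^-)
\]
with a positive constant. This is non-negative for small $\nu$.
\end{proof}

\begin{lem}\label{l:large}
As $\nu\to1$ we have $\Up^2E\le(2a\coth\pi+o(1))|d^\nu|$.
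\end{lem}

\begin{proof}
Let $f$ be admissible of sign $\pm$ with $(f,|d^\nu|f)=1$. All error terms below are uniform in $f$. By \eqref{I1} and Lemma \ref{l:key}, $\|\omega^{1/2}F\|$ and $\|\omega^{-1/2}G\|$ are bounded. With $\varepsilon:=\sqrt{(1-\nu)/(1+\nu)}$, the $(u,w)$-coordinates of $G$ are given by
\begin{equation}\label{G explicit}
 \pm G_u=u+\varepsilon(m-\partial)w,\qquad\pm G_w=\varepsilon^{-1}(m+\partial)u-w.
\end{equation}

\emph{1. The function $u$ has low frequency.} For $y\in\mathfrak D(L)$ we have
\[
 \|Ly\|^2=\|\partial^2y\|^2+2\|m\partial y\|^2+\|m^2y\|^2-4\|my\|^2.
\]
By this identity, duality and interpolation, $\partial$ and $m$ map the space with norm $\|\omega^\lambda\cdot\|$ boundedly into the one with norm $\|\omega^{\lambda-1}\cdot\|$ for $0\le\lambda\le2$.

By \eqref{G explicit}, $\|\omega^{-1/2}(m+\partial)u\|=O(\varepsilon)$. Pairing with $u$ gives $\langle u,mu\rangle=O(\varepsilon)$. As $m$ has a fixed sign and $|m|\le\omega$, both $\|\omega^{-1/2}mu\|$ and $\|\omega^{-1/2}\partial u\|$ are $O(\varepsilon^{1/2})$. Thus
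\begin{equation}\label{low}
 \langle u,L\omega^{-1}u\rangle=\langle\partial u,\partial\omega^{-1}u\rangle+\langle mu,m\omega^{-1}u\rangle=o(1).
\end{equation}

\emph{2. The size of $u$.} Put $n:=n_2(0)=\ee^{\theta_*}$, which tends to $\coth(\pi/2)$, and $X:=\varepsilon^{-1}\langle u,mu\rangle$. The number $X$ has the sign of $M$, and $|X|\le\Up|M|(f,f)$. Pair $\sqrt2G_2=G_u-G_w$ with $u$. By \eqref{G explicit}, \eqref{z2 bound} and \eqref{low},
\begin{equation}\label{X}
 X=(1\mp n)\|u\|^2+(1\pm n)\langle u,w\rangle+o(1).
\end{equation}
We claim that
\begin{equation}\label{claim}
 \|u\|^2\le\begin{cases}\cosh^2(\theta_*/2)+o(1)&\text{for the sign }+,\\ \sinh^2(\theta_*/2)+o(1)&\text{for the sign }-.\end{cases}
\end{equation}
We may assume that $\|u\|$ stays away from zero. Let
\[
 \lambda:=\frac{\langle u,w\rangle}{\|u\|^2},\qquad\lambda_*:=\frac{n-1}{n+1}=\tanh\frac{\theta_*}2.
\]
Since $\mathbf n\ge\mathbf n(0)$, we have $1\ge\Psi(\lambda)\|u\|^2$ with $\Psi(\lambda):=(1+\lambda^2)\cosh\theta_*-2\lambda\sinh\theta_*$. There are three cases.
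\begin{itemize}
\item For the sign $-$, \eqref{gap} gives $|X|\le\Up$. So $\lambda=1/\lambda_*+o(1)$ by \eqref{X}, and $\Psi(1/\lambda_*)=\sinh^{-2}(\theta_*/2)$.
\item For the sign $+$ and $M<0$, \eqref{X} gives $\lambda\le\lambda_*+o(1)$. On $(-\infty,\lambda_*]$ the function $\Psi$ decreases to $1-\lambda_*^2=\cosh^{-2}(\theta_*/2)$.
\item For the sign $+$ and $M>0$, \eqref{X} gives $\lambda\ge\lambda_*-o(1)$. By \eqref{I1} and \eqref{X},
\begin{align*}
 1&=2\langle F_2,G_2\rangle+\Up M(f,f)\ge n\|u-w\|^2+X\\
 &\ge\big(1-(n-1)\lambda+n\lambda^2\big)\|u\|^2-o(1).
\end{align*}
On $[\lambda_*,\infty)$ the last bracket increases from $1-\lambda_*^2$.
\end{itemize}
This proves \eqref{claim}.

\emph{3. Conclusion.} Now let $f=f^++f^-$ and $(f,|d^\nu|f)=1$. By Lemma \ref{l:free} and \eqref{low}, $\Up^2(f,Ef)=2a\|u_++u_-\|^2+o(1)$. By \eqref{claim} and the Schwarz inequality, $\|u_++u_-\|^2\le\cosh\theta_*+o(1)$. Finally, $\cosh\theta_*\to\coth\pi$.
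\end{proof}

\begin{lem}\label{l:upper}
If $\Up^2E\le\Lambda|d^\nu|$, then $\Lambda\ge\Lambda_*$.
\end{lem}

\begin{proof}
Consider solutions $U^\pm$ of
\[
 \partial_tU=\mp\big(\ii\sigma_2\partial_r+(\sigma_1-\nu)/r\big)U
\]
which depend only on $x=t/r$. The resulting ordinary differential equation is regular for $x\in[0,\infty)$. At $x=\infty$ it has a regular singular point with exponents $\pm\Up$. We take the solution which is $x^{-\Up}$ times an analytic function of $1/x$, and put $v^\pm:=U^\pm|_{x=0}$. Multiplying the equation by $\partial_xU^\pm$ and integrating, we get
\[
 2\int_0^\infty|\partial_xU^\pm|^2\dd x=\pm v^\pm\cdot(\sigma_1-\nu)v^\pm=\pm Pv^\pm\cdot\sigma_1Pv^\pm.
\]
As in \eqref{pde}, the components of $\ee^{\mp\nu\vartheta}PU^\pm$ solve \eqref{ode} with $L=0$. Their expansions at $\pi/2$ show that they are multiples of $h_1$ and $h_2$. Comparing derivatives at $\vartheta=0$ gives $\mathbf n(0)Pv^\pm=\pm\sigma_1Pv^\pm$. In the coordinates $(\xi,\eta)$ at $L=0$ we may thus normalise $U^\pm$ so that $Pv^+=(\xi,0)$ and $Pv^-=(0,\eta)$ with any given $\xi,\eta\in\mathbb R$. The two integrals above are then $\xi^2$ and $\eta^2$.

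Let $\varphi\in\mathsf C_0^\infty((-2,-1))$ with $\int\varphi^2=1$, and put
\[
 W:=\varphi(N^{-1}\ln\rho)(U^++U^-),\qquad f:=W|_{t=0}.
\]
Then $W(\cdot,t)\in\mathfrak D(d^\nu)$, and as $N\to\infty$
\[
 (f,|d^\nu|f)\le\int_0^\infty\!\!\int_0^\infty\big(|\partial_tW|^2+|d^\nu W|^2\big)\dd r\,\dd t=N(\xi^2+\eta^2)+O(1).
\]
The mass and the derivatives of $\varphi$ contribute only to the error term. The multiplier in Lemma \ref{l:free} increases with $L$. Hence $\Up^2(f,Ef)$ is at least $N$ times the form \eqref{E form} at $L=0$. It remains to optimise over $(\xi,\eta)$.
\end{proof}

\paragraph{Non-critical channels.}

\begin{lem}\label{l:noncritical}
In the channels with $|\varkappa|\ge2$ we have $|D^{\nu,M}|\ge(1-2\nu/3)\sqrt{-\Delta+M^2}$.
\end{lem}

\begin{proof}
All orbital angular momenta in these channels are at least one. By Hardy's inequality, $|\cdot|^{-2}\le\frac49(-\Delta)$ there. So the domain lies in $\mathsf H^1$ by the Kato-Rellich theorem, and $(D^{\nu,M})^2\ge(1-2\nu/3)^2(-\Delta+M^2)$. Now take the square root.
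\end{proof}

\section{Proofs of the main theorems}\label{s5}

\subsection{Proof of Theorem \ref{t1}}

The case $\nu=0$ is trivial. For $M>0$, \eqref{explicit} follows from Lemmata \ref{l:all} and \ref{l:noncritical}.

Any such bound extends to $M=0$. Indeed, the domain of $D^{\nu,M}$ does not depend on $M$. For $\psi$ in this domain, the expectation of $|D^{\nu,M}|$ is continuous in $M$ by dominated convergence in the formula $|x|=\frac2\pi\int_0^\infty x^2(x^2+t^2)^{-1}\dd t$.

Lemma \ref{l:upper} gives $\mathcal C_\nu\le C_\nu^*$. Finally, $g_*\ge\sqrt{1+\nu^2b^2}\ge1+(a-1)\nu^2$ by $a^2=1+b^2$ and concavity. So \eqref{Lambda*} implies $\Lambda_*\ge(1+\nu)(1+(a-1)\nu)$.\qed

\subsection{Proof of Theorem \ref{t2}}

Since $C_\nu^*\le1-\nu$, Lemma \ref{l:noncritical} takes care of the non-critical channels. Part (a) follows from Lemma \ref{l:small} and Theorem \ref{t1}. Part (b) follows from Lemma \ref{l:large} and Theorem \ref{t1}, because $\Lambda_*\to2a\coth\pi$ and $\Up^2/(1-\nu)\to2$.\qed

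\begin{rem}\label{r:comparison}\rm
Let $\omega_l:=(4l^2-\Up^2)^{-1}$ for $l\in\mathbb N$. The partial fraction expansion of the cotangent turns \eqref{CMM} into
\[
 C_\nu=\frac{\pi\Up^2}{(1+B)(\sqrt{9+4\nu^2}+4\nu)},\qquad B:=\frac{\sum_l\omega_l/(16l^2-1)}{\sum_l\omega_l}.
\]
For $\nu=0$ we have $B=\pi/3-1$. Each $\omega_l$ lies between $3/(3+\nu^2)$ and $1$ times its value at $\nu=0$. Hence $B\ge(\pi-3)/(3+\nu^2)$, and
\[
 C_\nu\le\frac{(3+0.046\nu^2)\Up^2}{3+4\nu+0.6\nu^2}<\frac{1-\nu}{1+\nu/5}\qquad\text{for }\nu\in(0,1).
\]
\end{rem}

\appendix

\section{Estimates on \texorpdfstring{$h_j$}{hj} and \texorpdfstring{$H$}{H}}\label{aA}

The function $H$ solves $H''=LH$, so $h_2\le H$ by comparison. The functions $h_1/\cos^{\Up}\vartheta$ and $H/\cos\vartheta$ solve
\[
 -y''+2\mu\tan\vartheta\,y'+(1+L)y=0,\qquad y(0)=1,\quad y'(\pi/2)=0
\]
with $\mu=\Up$ and $\mu=1$, respectively. The second function is decreasing, so it is a supersolution for $\mu=\Up$. This gives $h_1\le H\cos^{-p}\vartheta$.

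For a weight $W\ge0$ let $J_l:=\int_0^{\pi/2}W(\vartheta)(1-2\vartheta/\pi)^{2l}\dd\vartheta$. Expanding the hyperbolic functions, we get
\[
 \int_0^{\pi/2}WH^2\dd\vartheta=\frac{\sum_{l\ge1}J_l(\pi^2L)^l/(2l)!}{\sum_{l\ge1}(\pi^2L)^l/(2l)!}.
\]
This is at most $J_1/(1+L/2)$, provided that
\begin{equation}\label{Jl}
 J_l+\frac{l(2l-1)}{\pi^2}J_{l-1}\le J_1\qquad\text{for all }l\ge2.
\end{equation}
We use $\sin\vartheta\le\vartheta$, the Becker-Stark inequality $\tan\vartheta\le\vartheta/(1-4\vartheta^2/\pi^2)$ \cite{BS}, and $1/(1+x)\le1-x/2$ on $[0,1]$. They give the following bounds.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c}
$W$&$J_1$&upper bound on $J_l$\\\hline
$\tan\vartheta$&$\ln2-\frac{7\zeta(3)}{2\pi^2}=0.2668\ldots$&$\frac{\pi^2}{16l(l+1)}$\\
$\tan^2\vartheta$&$\frac{4\ln2}\pi-\frac\pi6=0.3589\ldots$&$\frac{\pi^3}{4(2l-1)2l(2l+1)}$\\
$\sin^2\vartheta$&$\frac\pi{12}-\frac1{2\pi}=0.1026\ldots$&$\frac{\pi^3}{4(2l+1)(2l+2)(2l+3)}$
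\end{tabular}
\end{center}
For $l=2$, \eqref{Jl} follows in each case from $J_2\le0.39J_1$. For $l\ge3$ the resulting bounds on its left hand side decrease with $l$ and are at most $0.21$, $0.24$ and $0.08$, respectively. This proves the first inequality in \eqref{H bounds} and the second one for $q\in\{0,1\}$. H\"older's inequality gives the other values of $q$.

As $\nu\to0$, the function $h_2(0,\vartheta)$ converges to $1-(\pi/2-\vartheta)\tan\vartheta$, which is at most $(1-2\vartheta/\pi)^2$. By dominated convergence, the limit of $2\int\tan\vartheta\,h_2(0,\vartheta)^2\dd\vartheta$ is at most $2J_2\le\pi^2/48<0.21$.

\section{Proof of Lemma \ref{l:coefficients}}\label{aB}

\paragraph{Part (ii).}
We have $\theta=\operatorname{Re}\Theta(\Up+\ii\sqrt{L+\nu^2})$, where
\[
 \Theta(z):=\ln\frac{z\,\Gamma(z/2)^2}{2\,\Gamma((z+1)/2)^2},\qquad\Theta(z)+\Theta(z+1)=\ln\frac{z+1}z.
\]
On the imaginary axis $\operatorname{Re}\Theta(\ii x)=\ell(|x|)$ with $\ell(x):=\ln\coth(\pi x/2)$. For $\operatorname{Re}z=\gamma>0$, Poisson's formula and the substitution $y=(x^2-|z|^2)/(2x)$ give
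\begin{equation}\label{Poisson}
 \operatorname{Re}\Theta(z)=\frac2\pi\int_0^\infty\!\operatorname{Re}\frac{z\,\ell(x)}{z^2+x^2}\,\dd x
 =\frac1\pi\int_{\mathbb R}\frac{\gamma\,\ell\big(y+\sqrt{y^2+|z|^2}\big)}{\gamma^2+y^2}\,\dd y.
\end{equation}
In our case $|z|=\omega$. Hence $\theta_0$ and $\theta-\Up\theta_0$ are non-negative and decrease with $L$. It suffices to bound the latter at $L=0$, where $z=\Up+\ii\nu$ and $|z+1|^2=2+2\Up=4-2p$.

By \eqref{Poisson}, $\gamma^{-1}\operatorname{Re}\Theta(z)$ decreases with $\gamma$ when $|z|$ is fixed. So $\operatorname{Re}\Theta(z+1)\ge\frac12|z+1|\,\Theta(|z+1|)$. Again by \eqref{Poisson}, $x\Theta(x)$ is a concave function of $x^2$. We bound it below by its chord through $\Theta(1)=\ln(\pi/2)$ and $2\Theta(2)=2\ln(4/\pi)$. This yields
\[
 \theta_*\le\ln(\pi/2)+\tfrac12\ln(1-p/2)+0.010516\,p.
\]
Therefore
\begin{equation}\label{theta diff}
 \theta-\Up\theta_0\le0.2121p-\frac{p^2}{16}-\frac{p^3}{48}-\frac{p^4}{128}\le\nu^2(0.107+0.021p).
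\end{equation}
It follows that $\theta\le\Up\ln(\pi/2)+0.128\nu^2\le\ln(\pi/2)$, and maximising over $\nu$ gives $\nu\theta\le0.283$. The bounds on $s$ and $c$ follow from $s\le1.035\,\theta$ and $c-1=s\tanh(\theta/2)$.

\paragraph{Parts (iii) and (iv).}
Put
\[
 \kappa:=\sqrt{1+\nu^2s_0^2}\le1+0.1091\nu^2,\qquad\varphi:=\theta-\artanh(\Up\tanh\theta_0).
\]
Then $g=\kappa\cosh\varphi$, $e=\kappa\sinh\varphi$ and $c=(c_0g+\Up s_0e)/\kappa^2$. The power series of $\artanh$ shows that
\[
 0\le\Up\theta_0-\artanh(\Up\tanh\theta_0)\le\tfrac12\Up\nu^2(s_0c_0-\theta_0)\le0.032\,\Up\nu^2.
\]
With \eqref{theta diff} we get $0\le\varphi\le\nu^2(0.139-0.011p)$. Hence
\[
 0\le e\le1.004(1+0.11\nu^2)\varphi\le0.146\nu^2,\qquad0\le g-\kappa\le e^2/2\le0.0107\nu^4.
\]
Linear interpolation in $\nu^2$ gives $\kappa\le1+\nu^2(c_0-1)+\nu^2\Up^2b^4/8$, and $b^4/8<0.006$. This proves (iii).

With $q:=\nu c_0/\kappa\in[\nu,1]$ and $t=1$ we have
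\[
 x_{1,2}=(1\pm q)(\kappa-1)+(1\mp q/\kappa)(g-\kappa)\mp\nu\Up s_0e/\kappa^2.
\]
Thus $|x_1|\le0.23\nu^2$ and
\[
 0\le x_2\le\nu\big(0.11\nu(1-\nu)+0.022\nu^3+0.069\nu^2\Up\big)\le0.06\nu.
\]

\paragraph{Part (i).}
The function $R$ is maximal at $L=2/\sqrt3$, where $R<0.32$. Clearly $R\le L/\omega^3$.

Let $x:=L/\omega^2\in[0,1)$. From $y^2\coth^2y\ge1+2y^2/3$ we get
\[
 \ee^{-2\theta_0}=\frac{L\coth^2(\pi\sqrt L/2)}{1+L}\ge\frac4{\pi^2}+\Big(\frac23-\frac4{\pi^2}\Big)x.
\]
On $(0,1]$ the function $y\mapsto(y^{1/2}+y^{-1/2})/2$ and its second derivative are decreasing. Taylor's formula at $y=4/\pi^2$ therefore gives $a-c_0\ge x(0.1506-0.106x)$. The bracket is at least $\max\{0.137\sqrt{1-x},\,0.044\}$, and $\sqrt{1-x}=1/\omega$.\qed

\section{Remainder of the proof of Lemma \ref{l:all}}\label{aC}

We fix $L$ and show that \eqref{4x4} is non-negative, using Lemma \ref{l:coefficients} throughout. First,
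\[
 A_1\ge k(1.2-c_0)-0.011\nu^2\ge k(0.0962+0.137R)-0.011\nu^2,\qquad A_2\ge\nu(2.2+0.189\nu).
\]

\paragraph{The terms containing only $f^-$.}
These add up to
\begin{align*}
 &\big(A_1+k(c+\nu)\big)\xi_-^2-2e\,\xi_-\eta_-+\big(A_2-k(c-\nu)\big)\eta_-^2\\
 &\quad-\nu^2\Big(\frac{(1+\nu)^2}{2\omega}+0.877R\Big)\omega u_-^2-\nu^2\Big(\frac\nu\omega+0.877R\Big)\omega w_-^2.
\end{align*}
Insert $R\le\omega^{-1}-\omega^{-3}$ into the last two brackets. Their suprema over $\omega\ge1$ are then convex in $\nu$. Evaluating at $\nu=0$ and $\nu=1$, we find that they are at most $\frac23+\frac43\nu$ and $0.34+0.72\nu$. The mean of these two bounds is at most $0.504+1.027\nu$. By \eqref{coordinates}, the whole expression is at least $\nu(S_1\xi_-^2-2S_{12}|\xi_-\eta_-|+S_2\eta_-^2)$ with
\begin{align*}
 S_1&:=0.0962(1+\nu)-0.011\nu+(1+\nu)^2-\tfrac23\nu-\tfrac43\nu^2\ge1.096+1.085\nu,\\
 S_2&:=1.2-0.151\nu+0.28\nu^2-(c-1)(1+1.504\nu+1.027\nu^2)\\
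 &\phantom{:}\ge0.953-0.151\nu+0.28\nu^2\ge0.67+0.4\nu,\\
 S_{12}&:=0.146\nu+0.293(0.504+1.027\nu)\le0.148+0.447\nu.
\end{align*}
For $S_1$ we dropped a non-negative multiple of $c-1$. For $S_2$ we used $\nu(c-1)\le0.0654$ and $\nu^2(c-1)\le0.043$. With $2|\xi\eta|\le\frac54\xi^2+\frac45\eta^2$ we arrive at the lower bound
\[
 1.43\,\nu^2\xi_-^2+0.55\,\nu\,\eta_-^2.
\]

\paragraph{The mixed terms.}
We add them to this lower bound and minimise over $\xi_-$ and $\eta_-$. The result is at least
\begin{align*}
 &-\frac{\nu^2(0.23|\xi_+|+0.146|\eta_+|)^2}{1.43}-\frac{\nu(0.146\nu|\xi_+|+0.06|\eta_+|)^2}{0.55}\\
 &\qquad\ge-\nu\big((0.037\nu+0.039\nu^2)\xi_+^2+2\cdot0.04\nu|\xi_+\eta_+|+0.022\,\eta_+^2\big).
\end{align*}

\paragraph{The terms containing only $f^+$.}
These are
\[
 A_1\xi_+^2-2e\,\xi_+\eta_++A_2\eta_+^2-\tfrac12\nu^2w_+^2-0.346\,\nu R\omega(u_+^2+w_+^2).
\]
We add the previous bound and use \eqref{coordinates}, $w_+^2\le\omega w_+^2$ and $R\le0.32$. It follows that \eqref{4x4} is at least $\nu(T_1\xi_+^2-2T_{12}|\xi_+\eta_+|+T_2\eta_+^2)$, where
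\begin{gather*}
 T_1:=0.029+0.092\nu-0.039\nu^2-0.223\,\Sigma,\qquad T_{12}:=0.186\nu+\Sigma,\\
 T_2:=2.05-0.35\nu,\qquad
 \Sigma:=(0.111+\nu/4)\cdot\begin{cases}0.468,&\nu\le5/8,\\ 0.293/\nu,&\nu>5/8.\end{cases}
\end{gather*}
On each of the two intervals $\Sigma$ is convex, so $T_1-T_{12}^2/T_2$ is concave. At $\nu=0$, at $\nu=5/8$ (from either side) and at $\nu=1$ its values exceed $0.016$, $0.011$ and $0.008$, respectively. Hence it is positive on $[0,1]$, and \eqref{4x4} is non-negative.\qed

\providecommand{\texorpdfstring}[2]{#1}
\end{document}
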